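\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tcolorbox}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Near-Optimal Explicit $k$-min-wise Hash Families\\ for Every $k$ and Every Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hash family on $[N]$ is $k$-min-wise with error $\delta$ if, inside any set $X$, each subset of at most $k$ elements receives the smallest values with probability within a factor $1\pm\delta$ of the fair one. Chen, Huang and Li constructed such families with $O(k\log N)$ random bits and error $2^{-O(\log N/\log\log N)}$, for $k=\log^{O(1)}N$. Polynomially small error with this many bits has since been obtained for $k=\Omega(\log N)$.

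We give an explicit family for all $N$, $k$ and $\delta$ with seed length
\[
O\Big(k\log\frac{4N}{k}+\log\frac1\delta\cdot\log\log\frac{4N}{k}\Big).
\]
The first term is necessary for every $k$. With $O(k\log N)$ bits, the error is now $2^{-\Omega(k\log N/\log\log N)}$, the $k$-th power of the error of Chen, Huang and Li. In particular, optimal seed length and polynomially small error hold together for every $k\ge\log\log N$.

We do not remove the factor $\log\log$ from the second term. We prove that removing it, even for $k=1$, would improve the known pseudorandom sets for combinatorial rectangles. This is a partial converse to the reduction of Saks, Srinivasan, Zhou and Zuckerman.
\end{abstract}

\section{Introduction}\label{sec:intro}

Min-wise hashing \cite{BCFM} samples from a set by keeping the elements with the smallest hash values. One function serves all sets at once, so samples of different sets can be compared and merged. This makes it a basic tool for similarity estimation and for sampling in data streams. An algorithm that uses the function must store it, and so we want to describe it with as few random bits as possible.

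We write $a=b\pm c$ for $|a-b|\le c$, and $\max h(S)$ and $\min h(S)$ for the extreme values of $h$ on $S$.

\begin{definition}\label{def:minwise}
A family (multiset) $\mathcal H$ of functions $[N]\to[M]$ is \emph{$k$-min-wise with error $\delta$} if, for all $\varnothing\ne Y\subsetneq X\subseteq[N]$ with $|Y|\le k$,
\[
\Pr_{h\sim\mathcal H}\big[\max h(Y)<\min h(X\setminus Y)\big]=(1\pm\delta)\binom{|X|}{|Y|}^{-1}.
\]
For $k=1$ we say \emph{min-wise}. The \emph{seed length} is $\log|\mathcal H|$.
\end{definition}

As in \cite{CHL}, we allow a range of size $M=(N/\delta)^{O(1)}$. For $k\le N/2$, every such family has seed length $\Omega(k\log(N/k)+\min\{\log(1/\delta),N\})$ \cite[Proposition A.1]{CHLW}. The first term appears because every $k$-set must be the bottom $k$-set of some function. The natural goal is therefore an explicit family with seed length
\begin{equation}\label{eq:goal}
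O\big(k\log(4N/k)+\log(1/\delta)\big).
\end{equation}

Three kinds of constructions approach this goal. The first is bounded independence. Following Indyk \cite{Indyk} and Feigenblat, Porat and Shiftan \cite{FPS}, recent work \cite{Wang,CHLW} shows that $O(k+\log(1/\delta))$-wise independence suffices. For polynomially small $\delta$, this gives optimal seed length when $\Omega(\log N)\le k\le N^{1-\Omega(1)}$.

The second is the reduction of Saks, Srinivasan, Zhou and Zuckerman \cite{SSZZ} to pseudorandom generators (PRGs) for combinatorial rectangles. With the generator of \cite{GMRTV,GY}, it loses a factor of at least $\log\log N$ on the whole seed.

The third is the construction of Chen, Huang and Li \cite{CHL}, based on the Nisan--Zuckerman generator \cite{NZ}. It uses $O(k\log N)$ bits for $k=\log^{O(1)}N$. Its error bound $2^{-O(\log N/\log\log N)}$ does not improve as $k$ grows.

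\subsection{Our Results}

We call a family \emph{explicit} if $h(x)$ can be computed from $x$ and the seed in time polynomial in their lengths. Our main theorem has no restriction relating $N$, $k$ and $\delta$.

\begin{theorem}\label{thm:main}
For all $1\le k\le N$ and $\delta\in(0,1/2]$, there is an explicit $k$-min-wise hash family on $[N]$ with error $\delta$, range size $(N/\delta)^{O(1)}$, and seed length
\[
O\Big(k\log\frac{4N}{k}+\log\frac1\delta\cdot\log\log\frac{4N}{k}\Big).
\]
\end{theorem}

The seed length is optimal whenever the first term dominates. Substituting for $\delta$ gives the following statements, which Table~\ref{tab:compare} compares with earlier work.

\begin{corollary}\label{cor:main}
Fix a constant $C\ge1$ and let $N\ge4$. There are explicit $k$-min-wise families with
\begin{enumerate}
\item seed length $O_C(k\log N)$ and error $2^{-Ck\log N/\log\log N}$, for every $1\le k\le N$;
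\item the optimal seed length $O_C(k\log(4N/k))$ and error $N^{-C}$, for every $\log\log N\le k\le N$.
\end{enumerate}
\end{corollary}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Construction & Error with $O(k\log N)$ bits & Optimal seed at error $1/N$\\
\midrule
\cite{CHL}, for $k=\log^{O(1)}N$ & $2^{-\Theta(\log N/\log\log N)}$ & not reached\\
\cite{Wang,CHLW} & $2^{-\Theta(\min\{k,\log N\})}$ & $\log N\le k\le N^{1-\Omega(1)}$\\
Theorem~\ref{thm:main} & $2^{-\Theta(k\log N/\log\log N)}$ & $\log\log N\le k\le N$\\
\bottomrule
\end{tabular}
\caption{Guarantees of explicit $k$-min-wise hash families.}\label{tab:compare}
\end{table}

Theorem~\ref{thm:main} falls short of \eqref{eq:goal} by the factor $\log\log(4N/k)$ on the error term. For constant $k$ and $\delta\ge N^{-O(1)}$, it only matches the earlier bounds. Our second result shows what an improvement would entail.

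\begin{theorem}\label{thm:converse}
Let $\mathcal H$ be a min-wise hash family with error $\delta$ on $rq$ elements, and suppose that $\eps:=2^{8r}\delta^{1/5}<1$. From the tables of the functions in $\mathcal H$, one can compute in polynomial time a nonempty multiset of at most $|\mathcal H|$ points of $[q]^r$ that fools all combinatorial rectangles with error $\eps$.
\end{theorem}

Consider rectangles of dimension $\lambda$ over an alphabet of size $2^\lambda$, with error $2^{-\lambda}$. To our knowledge, the smallest explicit sets that fool them have size $2^{O(\lambda\log\lambda)}$ \cite{GY}. In the range $\delta\ge N^{-O(1)}$, any asymptotic improvement of Theorem~\ref{thm:main}, for any $k$, would give size $2^{o(\lambda\log\lambda)}$. Section~\ref{sec:consequence} has the calculation.

\subsection{Technique Overview}

Once the values on $Y$ are fixed, the event in Definition~\ref{def:minwise} is a rectangle in the other values. Chen, Huang and Li \cite{CHL} proposed to fool this rectangle \emph{conditionally}, and asked for more generators of this kind. We follow their proposal. A generic PRG withstands the conditioning only if its error is smaller than the probability of the condition, which makes the $k\log N$ term pay the $\log\log$ factor too. We avoid this cost in three steps.

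\paragraph{Conditioning at additive cost.}
We use the generator of Gopalan, Meka, Reingold, Trevisan and Vadhan \cite{GMRTV}, in the form given by Gopalan and Yehudayoff \cite{GY}. It computes a $b$-bit value by a chain of about $\log b$ table lookups, with word lengths $1,\ldots,b/4,b/2,b$. We condition on every intermediate word of every element of $Y$. This fixes $k$ entries in each table and leaves the tables independent. So each table needs only $k$ extra degrees of almost independence. The word lengths form a geometric series, and the total extra cost is $O(kb)$ bits.

\paragraph{From conditional error to multiplicative error.}
A conditional error of $2^{-O(k)}\delta^2$ suffices when $\max h(Y)$ is not much larger than its typical value on the event we study. Larger values are handled by a moment bound. Only $O(k+\log(1/\delta))$ bits are then multiplied by the number of tables.

\paragraph{Short values and ties.}
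To replace $k\log N$ by $k\log(4N/k)$, we take $b=O(\log(4N/k))$. Many elements then tie, and we break the ties by a second hash value. Comparing a random word with a fixed threshold reads at most two bits on average. Hence each tied element costs only $O(1)$ seed bits.

\subsection{Discussion}

Theorem~\ref{thm:main} settles the dependence on $N$ and $k$. Two questions about the error remain.
\begin{enumerate}
\item Is \eqref{eq:goal} achievable explicitly? The main open case is $k=1$ and $\delta=1/N$.
\item Optimal PRGs for rectangles of every dimension would give \eqref{eq:goal}; see Section~\ref{sec:consequence}. Theorem~\ref{thm:converse} gives a converse for dimension $O(\log(1/\eps))$. Does the converse hold in every dimension?
\end{enumerate}

\subsection{Related Works}

Broder, Charikar, Frieze and Mitzenmacher \cite{BCFM} showed that exactly min-wise families have exponential size, which motivates the approximate notion. P\u{a}tra\c{s}cu and Thorup \cite{PT} proved that Indyk's $O(\log(1/\delta))$ bound on the degree of independence is tight. The bound $O(k+\log(1/\delta))$ was found independently by Wang \cite{Wang} and by Chen, Huang and Li, and their joint paper \cite{CHLW} shows that it is tight. Our split into small and large thresholds follows the analyses in \cite{Indyk,FPS,CHLW}.

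Generators for rectangles were developed in \cite{ASWZ,Lu,GMRTV,GY}, among other works. The chain of tables in Section~\ref{sec:prg} and the plan of analyzing one table at a time are due to \cite{GMRTV,GY}. What we add is the conditional guarantee at additive cost. To analyze one table, we use a decomposition of products due to Forbes and Kelley \cite{FK}. It gives a short proof that works down to one-bit words.

The exact counterpart of our converse is the fact that, in an exactly min-wise family, the set of the first $r$ elements is uniform \cite{BCFM}. Our approximate version recovers coefficients from a generating function obtained by random deletions, as in lossy population recovery \cite{MS}.

\subsection{Paper Organization}

Section~\ref{sec:preli} introduces our tools. Section~\ref{sec:hash} proves Theorem~\ref{thm:main} using a conditional generator, which is built in Section~\ref{sec:prg}. Section~\ref{sec:converse} proves Theorem~\ref{thm:converse}.

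\section{Preliminaries}\label{sec:preli}

\paragraph{Notations.}
Logarithms are to base $2$. We identify $\{0,1\}^b$ with $\{0,\ldots,2^b-1\}$, most significant bit first, and write $\oplus$ for bitwise XOR. For a function $T$, the vector of its values on a set $S$ is $T(S)$. A subscript $U$ means that the random function or ordering under discussion is replaced by a uniformly random one. We often use $(n/m)^m\le\binom nm\le(en/m)^m$.

\paragraph{Almost independence.}
It is convenient to measure almost independence multiplicatively.

\begin{definition}
A random function $T:\mathcal D\to\{0,1\}^b$ is \emph{$(t,\eta)$-uniform} if
$\Pr[T(S)=v]=(1\pm\eta)2^{-b|S|}$
for every $S\subseteq\mathcal D$ with $|S|\le t$ and every $v$.
\end{definition}

If a real function $F$ depends on at most $t$ values of such a $T$, then summing over these values gives
\begin{equation}\label{eq:relative}
\E[F]=\E_U[F]\pm\eta\E_U|F|.
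\end{equation}
The only external result used in our construction is the following.

\begin{fact}[\cite{NN,AGHP}]\label{fact:almost}
For $t,b\ge1$ and $\eta\in(0,1/2]$, there is a $(t,\eta)$-uniform function $\mathcal D\to\{0,1\}^b$ with seed length $O(tb+\log(1/\eta)+\log\log(4|\mathcal D|))$. Each value is computable in time polynomial in $tb$, $\log(1/\eta)$ and $\log|\mathcal D|$.
\end{fact}

In the usual formulation, $O(m+\log(1/\eta')+\log\log(4n))$ seed bits generate $n$ bits of which any $m$ are within statistical distance $\eta'$ of uniform. Take $n=b|\mathcal D|$, $m=tb$ and $\eta'=\eta2^{-tb}$.

\begin{fact}\label{fact:condition}
Let $T$ be $(k+t,\eta/4)$-uniform, with $\eta\le1$. Conditioned on its values at any fixed set of at most $k$ points, $T$ is $(t,\eta)$-uniform on the other points.
\end{fact}

\begin{proof}
Each relevant conditional probability is the uniform one times $(1\pm\eta/4)/(1\pm\eta/4)$, and this ratio lies in $[1-\eta,1+\eta]$.
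\end{proof}

\paragraph{Pseudorandomness for combinatorial rectangles.}
A \emph{combinatorial rectangle} in $[q]^r$ is a set $S_1\times\cdots\times S_r$. A distribution \emph{fools} it with error $\eps$ if it gives it probability $\prod_i(|S_i|/q)\pm\eps$. A multiset stands for the uniform distribution on it. We need a stronger property.

\begin{definition}\label{def:conditional}
A random function $G:[N]\to\{0,1\}^b$ is a \emph{$(k,\eps)$-conditional generator} if, for every $Y\subseteq[N]$ with $|Y|\le k$, every $v\in(\{0,1\}^b)^Y$, and all functions $f_x:\{0,1\}^b\to[0,1]$,
\begin{equation}\label{eq:conditional}
2^{b|Y|}\,\E\Big[\one(G(Y)=v)\prod_{x\notin Y}f_x(G(x))\Big]=\prod_{x\notin Y}\E_U[f_x]\pm\eps.
\end{equation}
\end{definition}

The next theorem is proved in Section~\ref{sec:prg}.

\begin{theorem}\label{thm:prg}
For all $N,k,b\ge1$ and $\eps\in(0,1/2]$, there is an explicit $(k,\eps)$-conditional generator $[N]\to\{0,1\}^b$ with seed length
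\[
O\big(kb+(\log(1/\eps)+\log\log(4N))\cdot\log(2b)\big).
\]
\end{theorem}

\section{$k$-min-wise Hash}\label{sec:hash}

We now prove Theorem~\ref{thm:main}. The three random functions below are sampled independently. Adding a function of limited independence to a generator, as in Step 3, is also done in \cite{CHL}.

\begin{tcolorbox}
\textbf{$k$-min-wise Hash Family: domain $[N]$ and error $\delta$}
\begin{enumerate}
\item Set $\Lambda:=\lceil\log(4N/k)\rceil$, $L:=\lceil\log(8/\delta)\rceil$ and $\gamma:=2^{-L}$. Set $b:=2\Lambda$, $Q:=2^b$ and $t:=5k+\lceil L/\Lambda\rceil$.
\item Sample a $(k,\eps)$-conditional generator $G:[N]\to\{0,1\}^b$ from Theorem~\ref{thm:prg}, with $\eps:=2^{-6k}\gamma^2$.
\item Sample a $(t,\eta)$-uniform $g_0:[N]\to\{0,1\}^b$, with $\eta:=2^{-5k\Lambda}\gamma$. Let $g:=G\oplus g_0$.
\item Set $w:=L+2\lceil\log t\rceil$, $D:=3(2t+w+L)$ and $\kappa:=2^{-t-w-L}$. Sample a $(D,\kappa)$-uniform function $[N]\times[w]\to\{0,1\}$, and view it as $\sigma:[N]\to\{0,1\}^w$.
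\item Output $h(x):=2^wg(x)+\sigma(x)+1$.
\end{enumerate}
\end{tcolorbox}

Thus $h$ orders elements by $g$ and breaks ties by $\sigma$. Being a conditional generator and being $(t,\eta)$-uniform are both preserved by XOR with a fixed function, and by taking mixtures. Hence $g$ has both properties.

Fix $X$ and $Y$ as in Definition~\ref{def:minwise}. Put
\[
Z:=X\setminus Y,\qquad m:=|Y|,\qquad n:=|Z|,\qquad \beta:=\binom{n+m}{m}^{-1}.
\]
Since $(eN/m)^m$ increases with $m$ on $[1,N]$, we have
\begin{equation}\label{eq:beta}
\beta\ge(k/(eN))^k\ge2^{-k\Lambda}.
\end{equation}

We first break ties ideally. Let $u_x$, for $x\in[N]$, be independent and uniform in $[0,1)$, and define
\[
\rho(x):=(g(x)+u_x)/Q.
\]
These real numbers are used only in the analysis.

\begin{lemma}\label{lem:ideal}
$\Pr[\max\rho(Y)<\min\rho(Z)]=(1\pm3\gamma)\beta$.
\end{lemma}

The next two lemmas show that $\sigma$ can replace the ideal rule.

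\begin{lemma}\label{lem:load}
With probability at least $1-\gamma\beta$, every value of $g$ has fewer than $t$ preimages.
\end{lemma}

\begin{lemma}\label{lem:ties}
For disjoint nonempty $Y',Z'\subseteq[N]$ with $|Y'|+|Z'|\le t$,
\[
\Pr[\max\sigma(Y')<\min\sigma(Z')]=(1\pm3\gamma)\binom{|Y'|+|Z'|}{|Y'|}^{-1}.
\]
\end{lemma}

We deduce the theorem first and then prove the three lemmas.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $P_h$ and $P_\rho$ be the probabilities that all of $Y$ strictly precedes all of $Z$ under $h$ and under $\rho$. Fix a function $g$ satisfying the conclusion of Lemma~\ref{lem:load}, and let $\theta:=\max g(Y)$.

If $\min g(Z)<\theta$, both events fail. If $\min g(Z)>\theta$, both hold. Otherwise they are decided by the ties between $Y':=Y\cap g^{-1}(\theta)$ and $Z':=Z\cap g^{-1}(\theta)$. The event for $\rho$ then has conditional probability $\binom{|Y'|+|Z'|}{|Y'|}^{-1}$, and by Lemma~\ref{lem:ties} the event for $h$ has $1\pm3\gamma$ times this probability.

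Averaging over $g$ gives $|P_h-P_\rho|\le3\gamma P_\rho+\gamma\beta$. By Lemma~\ref{lem:ideal} and $\gamma\le\delta/8\le1/16$,
\[
|P_h-\beta|\le\big(3\gamma+3\gamma(1+3\gamma)+\gamma\big)\beta\le8\gamma\beta\le\delta\beta.
\]

It remains to count the seed. The function $k\log(4N/k)$ increases on $[1,N]$, so $k\Lambda\ge\log(4N)$. By Theorem~\ref{thm:prg}, the number of bits for $G$ is
\[
O\big(k\Lambda+(k+L+\log\log(4N))\log(4\Lambda)\big)=O(k\Lambda+L\log\Lambda).
\]
Here we used $\Lambda\ge2$ and $\log\log(4N)\cdot\log(4\Lambda)=O(\log(4N))$. By Fact~\ref{fact:almost}, each of $g_0$ and $\sigma$ takes $O(k\Lambda+L)$ bits. The total is as claimed. All three functions are explicit, and the range has size $2^{b+w}=(N/\delta)^{O(1)}$. \qed

\subsection{Proof of Lemma~\ref{lem:ideal}}

If $g$ were uniform, the values $\rho(x)$ would be independent and uniform in $[0,1)$, and the probability would be exactly $\beta$. When $n+m\le t$, equation \eqref{eq:relative} therefore gives $(1\pm\eta)\beta$, which suffices. So assume $n+m>t$. Then $n\ge4m$, and
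\begin{equation}\label{eq:beta2}
\Big(\frac{m}{4n}\Big)^m\le\Big(\frac{m}{e(n+m)}\Big)^m\le\beta\le\Big(\frac mn\Big)^m.
\end{equation}

For $a\in[0,1)^Y$, write $\tau:=\max_y a_y$ and $v:=(\lfloor Qa_y\rfloor)_{y\in Y}$, and define
\[
\psi(a):=Q^m\Pr[g(Y)=v\ \wedge\ \min\rho(Z)>\tau].
\]
Summing over $g(Y)$ and integrating over $(u_y)_{y\in Y}$ gives
\begin{equation}\label{eq:integral}
\Pr[\max\rho(Y)<\min\rho(Z)]=\int\psi(a)\,da,\qquad \beta=\int(1-\tau)^n\,da.
\end{equation}
We compare the integrands in two ways.

\paragraph{A bound for small $\tau$.}
For $x\in Z$, let $f_x(c):=\Pr[(c+u_x)/Q>\tau]$. Its mean over a uniform $c$ is $1-\tau$. For $x\notin X$, let $f_x:=1$. Applying \eqref{eq:conditional} to $g$ gives
\begin{equation}\label{eq:small}
|\psi(a)-(1-\tau)^n|\le\eps.
\end{equation}

\paragraph{A bound for large $\tau$.}
Let $\tau>0$. Define
\[
\xi_x:=\tau-\one(\rho(x)\le\tau),\qquad \xi_S:=\prod_{x\in S}\xi_x,\qquad R:=\sum_{S\subseteq Z,\ |S|=2m}\xi_S.
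\]
If $\min\rho(Z)>\tau$, then $R=\binom n{2m}\tau^{2m}$. For uniform $g$, the variables $\xi_x$ with $x\in Z$ are independent of each other and of $g(Y)$, with mean $0$ and variance at most $\tau$. Thus $\E_U[R^2]\le\binom n{2m}\tau^{2m}$.

Each term $\one(g(Y)=v)\,\xi_S\xi_{S'}$ involves at most $5m\le t$ values of $g$, and its absolute value is at most $\one(g(Y)=v)$. Apply \eqref{eq:relative} to each term with the $u_x$ fixed, and then average over them. We get
\[
Q^m\E\big[\one(g(Y)=v)R^2\big]\le\binom n{2m}\tau^{2m}+\eta\binom n{2m}^2.
\]
By Markov's inequality, $\psi(a)\le(2m/(n\tau))^{2m}+\eta\tau^{-4m}$. The same argument for uniform $g$ shows $(1-\tau)^n\le(2m/(n\tau))^{2m}$. Both quantities are nonnegative, so
\begin{equation}\label{eq:large}
|\psi(a)-(1-\tau)^n|\le\Big(\frac{2m}{n\tau}\Big)^{2m}+\eta\tau^{-4m}.
\end{equation}

\paragraph{Combining the bounds.}
For uniform $a$, the maximum $\tau$ has density $m\tau^{m-1}$ on $[0,1]$. Put $\tau_0:=16\gamma^{-1/m}m/n$. We use \eqref{eq:small} for $\tau\le\tau_0$ and \eqref{eq:large} for $\tau>\tau_0$; the second range may be empty. The two integrals in \eqref{eq:integral} then differ by at most the sum of the following three terms, which we bound using \eqref{eq:beta} and \eqref{eq:beta2}:
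\begin{align*}
\eps\tau_0^m&=2^{-6k}64^m\gamma\Big(\frac m{4n}\Big)^m\le\gamma\beta,\\
\int_{\tau_0}^\infty m\tau^{m-1}\Big(\frac{2m}{n\tau}\Big)^{2m}d\tau
&=\Big(\frac{2m}n\Big)^{2m}\tau_0^{-m}=\gamma\Big(\frac m{4n}\Big)^m\le\gamma\beta,\\
\eta\tau_0^{-4m}&\le\gamma\beta^5\Big(\frac nm\Big)^{4m}\le\gamma\beta.
\end{align*}
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:load}}

We may assume $t\le N$. Since $t\ge5k$, we have $eN/t\le N/k\le2^\Lambda/4$. Take a union bound over the common value and over $t$ of its preimages. The failure probability is at most
\[
Q\binom Nt\cdot2Q^{-t}\le2Q\Big(\frac{eN}{tQ}\Big)^t\le2\cdot2^{2\Lambda}\Big(\frac{2^{-\Lambda}}4\Big)^t\le2^{-(t-2)\Lambda}\le2^{-k\Lambda-L}.
\]
By \eqref{eq:beta}, this is at most $\gamma\beta$. \qed

\subsection{Proof of Lemma~\ref{lem:ties}}

Let $s:=|Y'|+|Z'|$ and $\beta':=\binom s{|Y'|}^{-1}\ge2^{-t}$. First let $\sigma$ be uniform. The subsets of $Y'\cup Z'$ of size $|Y'|$ are equally likely to be the strict bottom set, and these events are disjoint. One of them occurs unless two values collide, which has probability at most $t^22^{-w}\le\gamma$. So the probability in the lemma lies in $[(1-\gamma)\beta',\beta']$ for uniform $\sigma$.

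For $v\in\{0,1\}^w$, let $A_v$ be the event $\max\sigma(Y')=v<\min\sigma(Z')$. The following decision tree determines whether $A_v$ holds. For each $x\in Y'\cup Z'$ in turn, it reads the bits of $\sigma(x)$, starting from the most significant, until one disagrees with $v$ or all $w$ have been read.

The tree sees at most $s\le t$ disagreements. For uniform $\sigma$, each new query is a disagreement with probability $1/2$, whatever the past. Let $B$ be binomial with parameters $D$ and $1/2$. The probability of making more than $D$ queries is then at most
\[
\Pr[B\le t]\le2^t\E[2^{-B}]=2^t(3/4)^D\le2^{t-D/3}=\kappa.
\]
For our $\sigma$, each leaf of depth at most $D$ has at least $1-\kappa$ times its uniform probability. Summing over the accepting leaves of this kind gives $\Pr[A_v]\ge\Pr_U[A_v]-2\kappa$. The rejecting leaves give the same inequality for the complement. Hence $\Pr[A_v]=\Pr_U[A_v]\pm2\kappa$.

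The event in the lemma is the disjoint union of the $2^w$ events $A_v$. Its probability therefore differs from the uniform one by at most $2^{w+1}\kappa=2\gamma2^{-t}\le2\gamma\beta'$. \qed

\section{Conditional Generators for Combinatorial Rectangles}\label{sec:prg}

This section proves Theorem~\ref{thm:prg}. We use the chain of tables from \cite{GMRTV,GY}, with $k$ extra degrees of almost independence in each table.

\begin{tcolorbox}
\textbf{Conditional Generator: domain $[N]$, alphabet $\{0,1\}^b$, and error $\eps$}
\begin{enumerate}
\item Set $d:=\lfloor\log b\rfloor+1$ and $b_j:=\lfloor b/2^j\rfloor$ for $0\le j\le d$, so $b_0=b$ and $b_d=0$. Set $\lambda:=\lceil\log(222d/\eps)\rceil$.
\item For $j\in[d]$, set $\eta_j:=2^{-10\lambda-b_{j-1}}$ and $t_j:=\lceil(10\lambda+b_{j-1})/(b_j+1)\rceil$.
\item Independently for each $j\in[d]$, sample a $(k+2t_j,\eta_j/4)$-uniform table
\[
T_j:[N]\times\{0,1\}^{b_j}\to\{0,1\}^{b_{j-1}}.
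\]
\item Let $z_d(x)$ be the empty word, and let $z_{j-1}(x):=T_j(x,z_j(x))$ for $j=d,\ldots,1$. Output $G(x):=z_0(x)$.
\end{enumerate}
\end{tcolorbox}

The analysis of one table is contained in the next lemma. It says that choosing an independent uniform entry from each row fools rectangles.

\begin{lemma}\label{lem:table}
Let $T:I\times[q]\to\Sigma$ be $(2t,\eta)$-uniform, where $|\Sigma|=Q$, $t\ge1$ and $(2q)^{-t}\le\eta\le1$. For sets $B_i\subseteq\Sigma$, $i\in I$, put
\[
p_i:=\frac{|B_i|}{Q},\qquad \hat p_i:=\frac{|\{z\in[q]:T(i,z)\in B_i\}|}{q}.
\]
Then
\[
\E\Big[\prod_{i\in I}(1-\hat p_i)\Big]=\prod_{i\in I}(1-p_i)\pm111\,(Q\eta)^{1/10}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:prg}}

It suffices to prove \eqref{eq:conditional} for Boolean $f_x$. For general $f_x$, apply the Boolean case to $\one(f_x>\theta_x)$ and average over independent uniform $\theta_x\in[0,1]$.

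Fix words $\zeta_j(y)\in\{0,1\}^{b_j}$ for $y\in Y$ and $0\le j\le d$, with $\zeta_0(Y)=v$. Condition on $z_j(y)=\zeta_j(y)$ for all $j$ and $y$. This event equals
\[
\bigcap_{j=1}^d\big\{T_j(y,\zeta_j(y))=\zeta_{j-1}(y)\text{ for all }y\in Y\big\}.
\]
The $j$-th event in the intersection concerns only $T_j$, and it fixes at most $k$ specified entries. So the tables remain independent. By Fact~\ref{fact:condition}, each $T_j$ is still $(2t_j,\eta_j)$-uniform on the rows outside $Y$.

Under this conditioning, define $P_j$ as follows. Replace the words $z_j(x)$, $x\notin Y$, by independent uniform words, and compute the outputs from them using $T_j,\ldots,T_1$. Let $P_j$ be the probability that every $f_x$ accepts its output. Then $P_0=\prod_{x\notin Y}\E_U[f_x]$, and $P_d$ is the conditional acceptance probability for $G$.

To compare $P_{j-1}$ and $P_j$, fix $T_1,\ldots,T_{j-1}$. Let $B_x\subseteq\{0,1\}^{b_{j-1}}$ be the set of values of $z_{j-1}(x)$ that lead $f_x$ to reject. In the notation of Lemma~\ref{lem:table} for the table $T_j$, the two acceptance probabilities are $\prod_x(1-p_x)$ and $\E\prod_x(1-\hat p_x)$. Here $q=2^{b_j}$ and $Q=2^{b_{j-1}}$, so $(2q)^{-t_j}\le\eta_j$ and $Q\eta_j=2^{-10\lambda}$. Averaging over the fixed tables gives $|P_j-P_{j-1}|\le111\cdot2^{-\lambda}$. Hence $|P_d-P_0|\le\eps/2$.

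Averaging over the words $\zeta_j(y)$ with $j\ge1$ now gives
\[
\E\Big[\prod_{x\notin Y}f_x(G(x))\ \Big|\ G(Y)=v\Big]=\prod_{x\notin Y}\E_U[f_x]\pm\eps/2.
\]
For any fixed $T_2,\ldots,T_d$, the vector $G(Y)$ consists of $|Y|$ distinct entries of $T_1$. Thus $2^{b|Y|}\Pr[G(Y)=v]=1\pm\eps/2$. The conditional expectation above lies in $[0,1]$, so multiplying the two estimates proves \eqref{eq:conditional}.

Finally, $b_{j-1}\le2(b_j+1)$ implies $t_jb_{j-1}=O(\lambda+b_{j-1})$. By Fact~\ref{fact:almost}, the table $T_j$ takes $O(kb_{j-1}+\lambda+\log\log(4N))$ bits. Summing over $j$, with $\sum_jb_{j-1}\le2b$ and $d\log d=O(b)$, gives the stated seed length. Computing $G(x)$ requires one entry of each table, so $G$ is explicit. \qed

\subsection{Proof of Lemma~\ref{lem:table}}

Let $W:=\sum_ip_i$. We first show that
\begin{equation}\label{eq:weight}
\Big|\E\prod_i(1-\hat p_i)-\prod_i(1-p_i)\Big|\le2\sqrt{Q\eta}\,e^{4W},
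\end{equation}
and then remove the dependence on $W$. Rows with $B_i=\varnothing$ contribute a factor $1$ to both products. Discard them, and number the other rows $1,\ldots,n$. Each has $p_i\ge1/Q$, so $n\le QW$.

\paragraph{Moments.}
Put $\mu_i:=1-p_i$ and $\Delta_i:=p_i-\hat p_i$. Write $\mu_S$ and $\Delta_S$ for their products over $i\in S$. The variable $\Delta_i$ is the average over $z\in[q]$ of
\[
\xi_{i,z}:=p_i-\one(T(i,z)\in B_i).
\]
We have $|\xi_{i,z}|\le1$. For uniform $T$ these variables are independent, with mean $0$, variance at most $p_i$, and $\E_U|\xi_{i,z}|\le2p_i$. It follows that $\E_U[\Delta_S\Delta_{S'}]=0$ for $S\ne S'$, and that $\E_U[\Delta_S^2]\le\prod_{i\in S}(p_i/q)$.

For $|S|,|S'|\le t$, the product $\Delta_S\Delta_{S'}$ is an average of monomials in at most $2t$ of the $\xi_{i,z}$. Each monomial has a factor from every row in $S\cup S'$. By \eqref{eq:relative},
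\begin{equation}\label{eq:moments}
\E[\Delta_S\Delta_{S'}]=\E_U[\Delta_S\Delta_{S'}]\pm\eta\prod_{i\in S\cup S'}2p_i.
\end{equation}

\paragraph{Expanding the product.}
Following \cite{FK}, group the terms of degree at least $t$ by the position of their $t$-th factor $\Delta_i$:
\[
\prod_{i=1}^n(\mu_i+\Delta_i)=\sum_{|S|<t}\Delta_S\,\mu_{[n]\setminus S}+\sum_{j=1}^nH_j\prod_{i>j}(\mu_i+\Delta_i),
\qquad
H_j:=\sum_{\substack{|S|=t\\ \max S=j}}\Delta_S\,\mu_{[j]\setminus S}.
\]
The term $S=\varnothing$ is $\prod_i(1-p_i)$. By \eqref{eq:moments} with $S'=\varnothing$, the rest of the first sum has expectation at most $\eta\prod_i(1+2p_i)\le\eta e^{2W}$ in absolute value.

For the second sum, expand $\sum_jH_j^2$. Each pair $(S,S')$ occurs at most once, with a coefficient in $[0,1]$. Also, $\sum_{S,S'}\prod_{i\in S\cup S'}2p_i=\prod_i(1+6p_i)$ when the sum is over all pairs of subsets. So \eqref{eq:moments} gives
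\[
\sum_j\E[H_j^2]\le\sum_{|S|=t}\prod_{i\in S}\frac{p_i}q+\eta e^{6W}
\le\frac{(2W)^t}{t!}(2q)^{-t}+\eta e^{6W}\le2\eta e^{6W}.
\]
Every factor $\mu_i+\Delta_i=1-\hat p_i$ lies in $[0,1]$. By Cauchy--Schwarz, the expectation of the second sum is at most
\[
\sum_j\E|H_j|\le\sqrt{2n\eta}\,e^{3W}\le\sqrt{2W}\sqrt{Q\eta}\,e^{3W}\le\sqrt{Q\eta}\,e^{4W}
\]
in absolute value. Since $\eta\le\sqrt{Q\eta}$, this proves \eqref{eq:weight}.

\paragraph{Removing the dependence on $W$.}
Let $\alpha:=(Q\eta)^{1/10}$. We may assume $\alpha<1$. If $W\le\ln(1/\alpha)+1$, then \eqref{eq:weight} bounds the error by $2e^4\alpha\le110\alpha$.

Otherwise, since each $p_i\le1$, some $I'\subseteq I$ has $\sum_{i\in I'}p_i\in[\ln(1/\alpha),\ln(1/\alpha)+1]$. Dropping the other rows can only increase both products. Moreover $\prod_{i\in I'}(1-p_i)\le\alpha$, and the previous case gives $\E\prod_{i\in I'}(1-\hat p_i)\le111\alpha$. So both quantities in the lemma lie in $[0,111\alpha]$. \qed

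\section{From Min-wise Hash to Combinatorial Rectangles}\label{sec:converse}

We turn to Theorem~\ref{thm:converse}. Identify the domain of $\mathcal H$ with $\Omega:=[r]\times[q]$, and call $\{i\}\times[q]$ the $i$-th row.

\begin{tcolorbox}
\textbf{Pseudorandom Multiset: dimension $r$ and alphabet $[q]$}
\begin{enumerate}
\item For each $h\in\mathcal H$, sort $\Omega$ by $h$, breaking ties by a fixed order. Let $F$ be the set of the first $r$ elements.
\item If $F=\{(1,x_1),\ldots,(r,x_r)\}$ has one element in each row, add $(x_1,\ldots,x_r)$ to the multiset. Otherwise discard $h$.
\end{enumerate}
\end{tcolorbox}

The min-wise property speaks only about first elements. The next lemma extends it to the set $F$.

\begin{lemma}\label{lem:prefix}
Under the assumptions of Theorem~\ref{thm:converse}, every $B\subseteq\Omega$ satisfies
\[
\Pr_{h\sim\mathcal H}[F\subseteq B]=\Pr_U[F\subseteq B]\pm2^{5r-3}\delta^{1/5},
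\]
where $U$ is a uniformly random ordering of $\Omega$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:converse}}

Fix a rectangle $S_1\times\cdots\times S_r$ of density $\mu$. For $I\subseteq[r]$, let $B_I:=\bigcup_{i\in I}\{i\}\times S_i$. Let $A$ be the event that $F$ has one element in each $\{i\}\times S_i$. Since $|F|=r$, inclusion--exclusion gives
\[
\one(A)=\sum_{I\subseteq[r]}(-1)^{r-|I|}\,\one(F\subseteq B_I).
\]
For a uniform ordering, $\Pr_U[A]=\alpha\mu$, where $\alpha:=q^r/\binom{rq}{r}\ge e^{-r}$. By Lemma~\ref{lem:prefix},
\[
\Pr_{h\sim\mathcal H}[A]=\alpha\mu\pm2^{6r-3}\delta^{1/5}=\alpha(\mu\pm\eps/8).
\]
Taking every $S_i=[q]$ shows that a fraction $\alpha(1\pm\eps/8)>0$ of the functions is kept. The fraction of the multiset that lies in our rectangle is therefore $(\mu\pm\eps/8)/(1\pm\eps/8)$, which is within $\eps$ of $\mu$. The bounds on the size and the running time are clear from the construction. \qed

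\subsection{Proof of Lemma~\ref{lem:prefix}}

The case $B=\Omega$ is trivial, so let $C:=\Omega\setminus B$ be nonempty. Let $J$ be the number of elements that precede the first element of $C$. Then $F\subseteq B$ exactly when $J\ge r$. Put
\[
c_j:=\Pr_{h\sim\mathcal H}[J=j]-\Pr_U[J=j],\qquad P(z):=\sum_{j\ge0}c_jz^j.
\]
We have $\sum_j|c_j|\le2$, and it suffices to bound $\sum_{j<r}|c_j|$.

\paragraph{The generating function is small.}
For any $B'\subseteq B$, the first element of $C\cup B'$ lies in $C$ with probability $|C|/|C\cup B'|\pm\delta$. The lower bound follows by summing the min-wise guarantee over $C$. The upper bound follows by summing it over $B'$ and taking the complement. For a uniform ordering, the same formula holds without error.

Now obtain $B'$ by deleting each element of $B$ independently with probability $z\in[0,1]$. Given the ordering, the first element of $C\cup B'$ lies in $C$ with probability $z^J$. Hence $|P(z)|\le\delta$ on $[0,1]$.

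\paragraph{Its first coefficients are small.}
Let $m:=\lfloor\frac15\log(1/\delta)\rfloor$. Then $\delta\le32^{-m}$ and $2^{-m}\le2\delta^{1/5}$, and $m\ge r$ because $\eps<1$. The polynomial $R(x):=\sum_{j\le m}c_j(x/32)^j$ satisfies
\[
|R(x)|\le\delta+2\cdot32^{-m-1}\le2\cdot32^{-m}\qquad(0\le x\le1).
\]
Interpolate $R$ at the points $0,1/m,\ldots,1$. The absolute values of the coefficients of the $i$-th Lagrange polynomial sum to at most $2^mm^m/(i!\,(m-i)!)$. Over all $i$, these bounds sum to $4^mm^m/m!\le16^m$. Therefore
\[
\sum_{j\le m}|c_j|\,32^{-j}\le2\cdot32^{-m}\cdot16^m\le4\delta^{1/5}.
\]
It follows that $\sum_{j<r}|c_j|\le4\cdot32^{r-1}\delta^{1/5}=2^{5r-3}\delta^{1/5}$. \qed

\subsection{Consequences for the Remaining Gap}\label{sec:consequence}

\begin{corollary}\label{cor:barrier}
Let $45\le\ell\le\log N$ and $\lambda:=\lfloor\ell/45\rfloor$. An explicit min-wise family on $[N]$ with error $2^{-\ell}$ and seed length $s$ yields, in time $(2^sN)^{O(1)}$, a multiset of at most $2^s$ points that fools rectangles in $[2^\lambda]^\lambda$ with error $2^{-\lambda}$.
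\end{corollary}

\begin{proof}
Restrict the family to $\lambda2^\lambda\le N$ elements and apply Theorem~\ref{thm:converse}. The error is $2^{8\lambda-\ell/5}\le2^{-\lambda}$.
\end{proof}

Suppose that $\delta\ge N^{-O(1)}$, and that some explicit $k$-min-wise families have seed length $s$ asymptotically smaller than the bound of Theorem~\ref{thm:main}. Put $\ell:=\min\{\log(1/\delta),\log N\}=\Theta(\log(1/\delta))$. The first term of the bound is necessary, so the second must dominate, and $s=o(\ell\log\log N)$. Since $s=\Omega(\log N)$, this forces $\log\ell=\Omega(\log\log N)$. Hence $s=o(\lambda\log\lambda)$ in Corollary~\ref{cor:barrier}, as claimed in the introduction.

In the other direction, any PRG that fools rectangles in $(\{0,1\}^b)^N$ with error $\eps2^{-kb}$ is a $(k,\eps)$-conditional generator. Suppose that explicit PRGs with error $\eps'$ and seed length $O(b+\log(N/\eps'))$ exist for all parameters. Using one in Step 2 of Section~\ref{sec:hash} would give the bound \eqref{eq:goal} for all $N$, $k$ and $\delta$.

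\end{document}
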